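\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb}

\begin{document}

\title{Conformal time in a black-hole universe with torsion and particle production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-torsion repulsion in Einstein-Cartan-Sciama-Kibble gravity may turn the collapse inside a black hole into a closed universe that bounces, possibly many times, and grows through particle production.
This growth has so far been studied qualitatively and numerically.
We obtain the entropy gain per bounce, and hence the number of bounces, from an elementary function of the production coefficient, with explicit error bounds.
We then prove that the conformal time elapsed since the formation of the black hole is a sum of periods of universes without production.
The error does not accumulate from bounce to bounce and is at most of order $10^{-20}$ for a stellar black hole.
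Both results hold for every subcritical production rate and a general equation of state at low temperatures.
For radiation, a universe with $N$ bounces forms a conformal time $(N-1/2)\pi$ before the last one, and light emitted at every earlier bounce is refocused there.
We derive the resulting limits on circles in the Cosmic Microwave Background.
\end{abstract}

\maketitle

In the Einstein-Cartan-Sciama-Kibble (ECSK) theory of gravity, the affine connection has a torsion that is fixed algebraically by the spin density of matter \cite{ECSK}.
For a fluid of unpolarized fermions with number density $n$, eliminating the torsion leaves the Einstein equations with the energy density and pressure both lowered by $\alpha n^2$, where $\alpha=\kappa(\hbar c)^2/32$ and $\kappa=8\pi G/c^4$.
This term can stop the contraction of a homogeneous and isotropic universe at a finite density \cite{avert}.
Pop{\l}awski has proposed that our Universe emerged from such a bounce inside a black hole \cite{infl}.

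The conformal time $\eta$ in this scenario was studied in \cite{source} for a single bounce.
That work found $a\propto(1+\eta^2/\eta_S^2)^{1/2}$ near the bounce, estimated that a black hole made of stiff matter forms at $\eta_i\approx-\pi/4$, and concluded that circles in the Cosmic Microwave Background (CMB) can have any size.
The scenario has since been extended by a law of particle production, which allows a sequence of growing cycles and a finite period of inflation \cite{ApJ,collapse}.
Without production, the equations were solved exactly by Unger and Pop{\l}awski \cite{UP}.
With production, Desai and Pop{\l}awski found the number of bounces numerically for five values of the production coefficient \cite{DP}.
Older analytic treatments of growing cycles put in the entropy increase by hand \cite{BD}.
In this paper, we determine the entropy increase and the conformal time for any number of bounces, keeping the curvature, torsion, and production together.
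The main results are (\ref{L}), (\ref{gain}), (\ref{time}), and (\ref{bound}).

We consider a closed, homogeneous, and isotropic universe with scale factor $a$, governed by \cite{ApJ,collapse}
\begin{equation}
\dot{a}^2+1=\frac{1}{3}\kappa(\epsilon-\alpha n^2)a^2+\frac{1}{3}\Lambda a^2,\qquad
\dot{n}+3Hn=\beta H^4,
\label{model}
\end{equation}
where a dot is a derivative with respect to $ct$, $H=\dot{a}/a$, and $\beta$ is the production coefficient.\footnote{This is the production law of \cite{collapse}. In \cite{ApJ,DP}, $H^2$ is replaced by $H^2+a^{-2}$ and $\beta$ is normalized differently. For equal $\beta/\beta_{\rm cr}$, the two laws agree when the curvature is negligible.}
Ultrarelativistic matter at temperature $T$ has $\epsilon=h_\star T^4$ and $n=h_nT^3$ with constant $h_\star$ and $h_n$.
We define $T_m=(h_\star/\alpha h_n^2)^{1/2}$ and measure lengths in units of $\ell=(\kappa h_\star T_m^4/3)^{-1/2}$.
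For standard-model particles, $T_m=1.15\times10^{32}$~K and $\ell/c=4.75\times10^{-45}$~s \cite{ApJ}.
We use the variables
\begin{equation}
u=\frac{T}{T_m},\qquad s=u^2,\qquad z=\frac{H}{u},\qquad C=au,\qquad q=\frac{1}{C^2},\qquad b=\frac{\beta}{\beta_{\rm cr}},
\end{equation}
where $\beta_{\rm cr}=24h_nT_m^3\ell^3$ is the threshold for eternal inflation \cite{ApJ}.
We assume $0\le b<1$.
The entropy of the universe is proportional to $C^3$.

Matter is ultrarelativistic only above some temperature $u_\ast\le1/2$, so we distinguish two phases.
In the hot phase, $u\ge u_\ast$, we use (\ref{model}) without $\Lambda$.
In the cold phase, $u<u_\ast$, there is no production, $\Lambda$ is kept, and the equation of state is left general.
There we define $u^3$ to be proportional to the entropy density, so that $C$ is constant.
In both phases, the Friedmann equation has the form
\begin{equation}
z^2=V(u)-q,\qquad V(u)=u^2-u^4\quad\mbox{for }u\ge u_\ast.
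\label{constraint}
\end{equation}
In the cold phase, $V$ is any smooth positive function that joins (\ref{constraint}) continuously and has $dV/du>0$ between its minimum and $u_\ast$.
We write the minimum as $C_\Lambda^{-2}$, so that an expanding universe recollapses if and only if $C<C_\Lambda$.
The choice $u_\ast=0$, $C_\Lambda=\infty$ gives the purely ultrarelativistic model of \cite{collapse}.

In terms of the conformal time, $d\eta=c\,dt/a$, the equations of motion are
\begin{equation}
\frac{a'}{a}=Cz,\qquad \frac{C'}{C}=\Gamma Cz,\qquad \frac{s'}{s}=-2(1-\Gamma)Cz,\qquad \Gamma=8bf(s)z^3,
\label{motion}
\end{equation}
where a prime denotes $d/d\eta$, $f=1$ in the hot phase, and $f=0$ in the cold phase.
The second Friedmann equation, which in the hot phase reads $z'=-Cs(1-2s)(1-\Gamma)+\Gamma/C$, carries the solution through its turning points.
Since $\Gamma z\ge0$, the quantity $C$ never decreases.
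Since $z^2\le1/4$ in the hot phase, we have $|\Gamma|\le b<1$, so $s$ is monotonic between turning points.

As in \cite{source}, the universe starts from rest at a time $\eta_i$, at a maximum $a_i$ of the scale factor equal to the Schwarzschild radius of the black hole.
The $j$th cycle begins at the $j$th maximum, where $C=C_j$, and contains the $j$th bounce.
If there are $N$ bounces, then $C_{N+1}$ denotes the final value of $C$.
We assume $C_1\ge100$.
A black hole filled with radiation has $C_1\approx(a_i/\ell)^{1/2}$, which is $8\times10^{19}$ for $a_i=10^4$~m.

We first find the growth of $C$ in one cycle.
Dividing the second equation in (\ref{motion}) by the third gives
\begin{equation}
\ln\frac{C_{j+1}}{C_j}=\int_{\rm contraction}\frac{|\Gamma|}{1+|\Gamma|}\frac{|ds|}{2s}+\int_{\rm expansion}\frac{|\Gamma|}{1-|\Gamma|}\frac{|ds|}{2s}.
\label{two}
\end{equation}
Both integrands increase with $|\Gamma|$.
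In the hot phase, $|\Gamma|=g_q(s)\equiv8b(s-s^2-q)_+^{3/2}$, where the subscript $+$ denotes the positive part.
If $q$ were frozen and $u_\ast$ were zero, the sum (\ref{two}) would be
\begin{equation}
I(q)=\int_0^1\frac{g_q}{1-g_q^2}\frac{ds}{s}
=\int_0^{\pi/2}\frac{2b\rho^4\sin^4\!\chi\,d\chi}{(\sin^2\!\chi+4q\cos^2\!\chi)(1-b^2\rho^6\sin^6\!\chi)},\qquad \rho=\sqrt{1-4q}.
\label{I}
\end{equation}
To obtain the second form, we put $s=(1+\rho\cos\chi)/2$ and added the contributions from $s$ and $1-s$.

In the actual cycle, $0<q\le q_j=C_j^{-2}$, so $g_{q_j}\le|\Gamma|\le g_0$ in the hot phase.
Moreover, the contraction and the expansion each cover all $s\ge u_\ast^2$ at which $g_{q_j}>0$.
The part of (\ref{I}) with $s<u_\ast^2$ is at most $\int_0^{u_\ast^2}8b\sqrt{s}\,ds/(1-b^2)$.
Therefore,
\begin{equation}
I(q_j)-\frac{16bu_\ast^3}{3(1-b^2)}\le\ln\frac{C_{j+1}}{C_j}\le L,\qquad
L\equiv I(0)=\int_0^{\pi/2}\frac{2b\sin^2\!\chi\,d\chi}{1-b^2\sin^6\!\chi}.
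\label{sandwich}
\end{equation}
The upper bound also holds for any part of a cycle.

The integral $L$ is elementary.
With $\xi=b^{2/3}$, we use
\begin{equation}
\frac{3\xi\sin^2\!\chi}{1-\xi^3\sin^6\!\chi}=\sum_{\omega^3=1}\frac{\omega^{-1}}{1-\omega\xi\sin^2\!\chi},\qquad
\int_0^{\pi/2}\frac{d\chi}{1-\omega\xi\sin^2\!\chi}=\frac{\pi}{2\sqrt{1-\omega\xi}},
\end{equation}
which give $L=(\pi b^{1/3}/3)\sum_\omega\omega^{-1}(1-\omega\xi)^{-1/2}$.
The two complex terms are conjugate and have negative real parts.
The square of their sum is $(2m-1-2\xi)/m^2$, where $m=|1-\omega\xi|$.
We thus obtain
\begin{equation}
L(b)=\frac{\pi b^{1/3}}{3}\biggl(\frac{1}{\sqrt{1-\xi}}-\frac{\sqrt{2m-1-2\xi}}{m}\biggr),\qquad \xi=b^{2/3},\qquad m=\sqrt{1+\xi+\xi^2}.
\label{L}
\end{equation}
This function is increasing, satisfies $L\ge\pi b/2$, and diverges as $\pi/\sqrt{6(1-b)}$ when $b\to1$.

To compare $I(q)$ with $L$, we use $\sin^4\!\chi/(\sin^2\!\chi+4q\cos^2\!\chi)\ge\sin^2\!\chi-4q\cos^2\!\chi$.
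The weight $(1-b^2\rho^6\sin^6\!\chi)^{-1}$ increases with $\chi$, so its integral against $\cos^2\!\chi$ does not exceed its integral against $\sin^2\!\chi$.
Hence
\begin{equation}
I(q)\ge\rho^6\int_0^{\pi/2}\frac{2b\sin^2\!\chi\,d\chi}{1-b^2\rho^6\sin^6\!\chi}
\ge\frac{\rho^6(1-b^2)}{1-b^2\rho^6}L
=\biggl(1-\frac{1-\rho^6}{1-b^2\rho^6}\biggr)L
\ge\biggl(1-\frac{12q}{1-b^2}\biggr)L.
\end{equation}
Substituting this inequality and $b\le2L/\pi$ into (\ref{sandwich}) gives, for every cycle,
\begin{equation}
(1-\delta)L\le\ln\frac{C_{j+1}}{C_j}\le L,\qquad \delta=\frac{12C_1^{-2}+4u_\ast^3}{1-b^2}.
\label{gain}
\end{equation}
For the stellar black hole above and $u_\ast T_m=10^{16}$~K, we have $\delta\approx2\times10^{-39}/(1-b^2)$.
To this accuracy, every bounce multiplies the entropy by the same factor $e^{3L}$.
If $b>0$, $\delta<1$, and $C_\Lambda$ is finite, then the number of bounces is finite and satisfies
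\begin{equation}
\biggl\lceil\frac{\ln(C_\Lambda/C_1)}{L}\biggr\rceil\le N\le\biggl\lceil\frac{\ln(C_\Lambda/C_1)}{(1-\delta)L}\biggr\rceil.
\label{number}
\end{equation}

Formula (\ref{L}) can be tested against Table I of \cite{DP}.
That table gives $N=1,2,3,5,10$ bounces before the temperature first falls to $T_{\rm eq}=8820$~K for $b=0.996$, $0.984$, $0.965$, $0.914$, $0.757$, respectively.
Its initial condition is not stated, so we take the initial temperature $T_i=1.38\times10^{12}$~K from \cite{ApJ}.
At a maximum of a radiation-filled universe $u\approx1/C$, so $T_{\rm eq}$ is reached when $NL\ge\ln(T_i/T_{\rm eq})=18.87$.
For the five entries, (\ref{L}) gives
\begin{equation}
NL=19.83,\quad19.32,\quad19.02,\quad18.97,\quad18.88.
\end{equation}
Lowering each $b$ by $0.001$ gives instead $17.69$, $18.71$, $18.73$, $18.84$, $18.82$.
Each tabulated $b$ is therefore the smallest three-digit value that our formula allows.

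The same parameter $\chi$ describes the shape of a bounce.
If we neglect $q$ in (\ref{constraint}), then $s=\cos^2(\chi/2)$ and $z=\frac{1}{2}\sin\chi$ with $|\chi|<\pi$, and (\ref{motion}) reduces to quadratures:
\begin{equation}
a=\frac{C}{\cos(\chi/2)},\qquad
\frac{d\ln C}{d\chi}=\frac{b\sin^2\!\chi\,(1-\cos\chi)}{2(1-b\sin^3\!\chi)},\qquad
\frac{d\eta}{d\chi}=\frac{1}{C(1+\cos\chi)(1-b\sin^3\!\chi)}.
\label{shape}
\end{equation}
For $b=0$, they give $a=C(1+C^2\eta^2)^{1/2}$, which is the bounce found in \cite{source}.
For $b\to1$, the universe inflates while $\chi$ lingers near $\pi/2$.
Expanding the denominator about this point shows that inflation lasts a cosmic time $2\pi\ell/(c\sqrt{3(1-b)})$ to leading order.
For the value $b=929.0915/929.25$ used in \cite{DP}, this time is $1.32\times10^{-42}$~s, in agreement with the numerical result $1.33\times10^{-42}$~s.\footnote{At $H=1/(\sqrt{8}\,\ell)$, this duration corresponds to about 98 $e$-folds, rather than the approximately 60 quoted in \cite{DP}.}

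We now return to the exact equations and find the conformal time of the whole history.
A universe with a constant $C<C_\Lambda$ oscillates between two roots $u_\pm$ of $C^2V=1$.
Its period, and the time measured from its bounce, are
\begin{equation}
\tau(C)=2\int_{u_-}^{u_+}\frac{dv}{v\sqrt{C^2V(v)-1}},\qquad
\psi=\mbox{sgn}(z)\int_u^{u_+}\frac{dv}{v\sqrt{C^2V(v)-1}}.
\label{period}
\end{equation}
Following the classical method of variation of constants, we evaluate $\psi$ along the actual solution, using the instantaneous values of $u$ and $C$.
During the $j$th cycle, $\psi$ runs from $-\tau(C_j)/2$, through zero at the bounce, to $\tau(C_{j+1})/2$ if the universe recollapses.
In the cold phase, $\psi'=1$.

In the hot phase, (\ref{constraint}) is equivalent to $[(a^2)']^2+(2a^2-C^4)^2=C^8\rho^2$, so that
\begin{equation}
a^2=\frac{C^4}{2}(1-\rho\cos2\psi),\qquad (a^2)'=C^4\rho\sin2\psi.
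\label{osc}
\end{equation}
For constant $C$, this is the solution of \cite{UP}, whose parameter is the conformal time.
We differentiate the first relation in (\ref{osc}), use $\rho\rho'=4qC'/C$, and compare with the second:
\begin{equation}
(a^2)'(1-\psi')=\frac{C'}{C}\biggl(4a^2-\frac{2C^2\cos2\psi}{\rho}\biggr).
\end{equation}
Substituting $C'/C=\Gamma(a^2)'/(2a^2)$, $a^2=C^2/s$, and $\rho\cos2\psi=1-2q/s$ gives
\begin{equation}
\psi'=1-\Gamma B,\qquad B(s,q)=\frac{2-s-6q}{1-4q}.
\label{phase}
\end{equation}
This equation extends to the turning points by continuity, and it holds in the cold phase because $\Gamma=0$ there.
Integrating it over successive cycles gives, at any instant of the $j$th cycle,
\begin{equation}
\eta-\eta_i=\frac{1}{2}\tau(C_1)+\sum_{l=2}^{j}\tau(C_l)+\psi+D,\qquad D=\int_{\eta_i}^{\eta}\Gamma B\,d\eta.
\label{time}
\end{equation}

The integrand of $D$ is of order $b$ near every bounce, and the number of bounces can be arbitrarily large.
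Nevertheless, $D$ stays small, because its integrand is a total derivative plus a bounded multiple of the derivative of $x=1/C$.
To show this, we define
\begin{equation}
P(s,q)=\int_0^s f(\sigma)\,(\sigma-\sigma^2-q)_+\,B(\sigma,q)\,\frac{d\sigma}{2\sigma}.
\end{equation}
This function vanishes in the cold phase and at every maximum of $a$, in particular at $\eta_i$.
Equations (\ref{motion}) and $q=x^2$ give
\begin{equation}
z=-\frac{xs'}{2s}-x',\qquad (xP)'=fz^2B\,\frac{xs'}{2s}+\Bigl(P+2q\frac{\partial P}{\partial q}\Bigr)x'.
\end{equation}
Multiplying the first relation by $8bfz^2B$ and using the second, we obtain the identity
\begin{equation}
\Gamma B=-8b\,(xP)'+8b\,Wx',\qquad W=P+2q\frac{\partial P}{\partial q}-fz^2B.
\label{identity}
\end{equation}

The integrand of $P$ is supported in $q<\sigma<1-q$, where $0<B\le(2-\sigma)/(1-4q)$ and $|\partial B/\partial q|=|2-4\sigma|/(1-4q)^2\le2/(1-4q)^2$.
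It vanishes at the $q$-dependent ends of its support, so $\partial P/\partial q$ has no boundary terms.
For $q\le10^{-4}$, we therefore have
\begin{eqnarray}
& & 0\le P\le\int_0^1\frac{(1-\sigma)(2-\sigma)}{2(1-4q)}\,d\sigma=\frac{5}{12(1-4q)}<0.417, \\
& & 0\le fz^2B\le\max_{0\le s\le1}\frac{s(1-s)(2-s)}{1-4q}=\frac{2}{3\sqrt{3}(1-4q)}<0.386, \\
& & 2q\Bigl|\frac{\partial P}{\partial q}\Bigr|\le\frac{2q}{(1-4q)^2}\Bigl(\ln\frac{1}{q}+\frac{1}{2}\Bigr)<0.002.
\end{eqnarray}
Both $P$ and $|W|$ are thus smaller than $0.42$.
Since $x$ never increases, integrating (\ref{identity}) gives $|D|\le8b\times0.42\,[x+(C_1^{-1}-x)]$, and so
\begin{equation}
|D|\le\frac{3.4\,b}{C_1}
\label{bound}
\end{equation}
at all times.

The bound (\ref{bound}) depends neither on the number of bounces nor on the cold equation of state, and it remains finite as $b\to1$, where the entropy gain diverges.
For the stellar black hole above, $|D|<5\times10^{-20}$.
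The constant is optimal to within $2\%$.
Indeed, as $b\to0$ the change of $x$ in one cycle vanishes, so at the first bounce $C_1D/b\to-8P$, which tends to $-10/3$ for large $C_1$ and small $u_\ast$.

These estimates also show that the bounces do occur.
While $z$ keeps its sign in the hot phase, (\ref{sandwich}) bounds $C$, so the solution cannot become singular.
Because $|\psi|\le\pi/2$ there, (\ref{time}) and (\ref{bound}) bound the duration of such a stage.
Every contraction thus ends in a bounce, and every expansion either reaches a maximum or enters the cold phase.

If we set $\eta=0$ at the $N$th bounce, then the black hole forms at
\begin{equation}
\eta_i=-\frac{1}{2}\tau(C_1)-\sum_{j=2}^{N}\tau(C_j)-D.
\label{formation}
\end{equation}
If the matter stays ultrarelativistic until that bounce, then (\ref{osc}) gives $\tau=\pi$ for every $C$, and
\begin{equation}
\Bigl|\eta_i+\Bigl(N-\frac{1}{2}\Bigr)\pi\Bigr|\le\frac{3.4\,b}{C_1}.
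\label{radiation}
\end{equation}
The bounces are then equally spaced in conformal time, although each maximum of the scale factor exceeds the preceding one by a factor of about $e^{2L}$.

For other matter, let $w>-1/3$ be the ratio of the total pressure to the total energy density in the cold phase.
The Friedmann equations show that $\varphi=\arctan(a'/a)$ obeys $\varphi'=-(1+3w)/2$, so that
\begin{equation}
\frac{\tau}{2}=\psi_\ast+\int_0^{\varphi_\ast}\frac{2\,d\varphi}{1+3w},\qquad
\cos\varphi_\ast=\frac{1}{C\sqrt{V(u_\ast)}},\qquad \sin\psi_\ast\le\frac{1}{Cu_\ast\sqrt{\rho}},
\end{equation}
where $\psi_\ast$ is the value of $|\psi|$ at $u_\ast$ and the inequality follows from (\ref{osc}).
Up to terms of order $1/(Cu_\ast)$, a constant $w$ gives $\tau/2=\pi/(1+3w)$, and any $0\le w\le1$ gives $\pi/4\le\tau/2\le\pi$.
Our derivation never compares different cold phases, so each of them may have its own equation of state.
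The estimate $\eta_i\approx-\pi/4$ of \cite{source} is therefore the case $N=1$, $w=1$ of (\ref{formation}), and it is the shortest history in this range.

To apply these results to our Universe, we take the cold matter in every cycle to be the same mixture of radiation, dust, and the cosmological constant.
With subscripts $0$ denoting present values and $y=u/u_0$, we have
\begin{equation}
C_{N+1}^2V=\frac{\Omega_Ry^2+\Omega_My+\Omega_\Lambda y^{-2}}{\Omega-1},
\label{late}
\end{equation}
and the periods (\ref{period}) are the usual elliptic integrals \cite{elliptic}.
For comparison with \cite{source}, we adopt its parameters: $\Omega=1.002$, $\Omega_R=8.8\times10^{-5}$, $\Omega_M=0.27$, $\Omega_\Lambda=0.73$, and the Hubble time $H_0^{-1}=4.4\times10^{17}$~s.
The minimum of (\ref{late}) equals $(C_{N+1}/C_\Lambda)^2$ and is at least $(27\Omega_M^2\Omega_\Lambda/4)^{1/3}/(\Omega-1)$.
Since $C_{N+1}\le e^LC_N<e^LC_\Lambda$, we find
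\begin{equation}
\Omega-1>\Bigl(\frac{27}{4}\Omega_M^2\Omega_\Lambda\Bigr)^{1/3}e^{-2L(b)}\approx0.71\,e^{-2L(b)}.
\label{flat}
\end{equation}
That the last entropy jump controls the final curvature was recognized by Barrow and D\k{a}browski \cite{BD}; here the jump is derived.
The condition $\Omega-1\le0.002$ requires $L>2.936$, and thus $\beta>0.87\,\beta_{\rm cr}$, whatever the mass of the black hole.

The remaining numerical values are approximate.
As in \cite{source}, we ignore changes in the number of relativistic species, and we also drop $\Lambda$ in cycles with $C\ll C_\Lambda$.
Away from the bounces we then have $a'^2=R+Ma-a^2$, with $R\propto C^4$ and $M\propto C^3$.
Its solution $a=\frac{1}{2}M(1-\cos\eta)+\sqrt{R}\sin\eta$ has the duration $\tau=\pi+2\arctan(M/2\sqrt{R})$.
Initially $\sqrt{R}\approx a_i$, whereas today $\sqrt{R}=c\sqrt{\Omega_R}/(H_0(\Omega-1))$.
For $a_i=10^4$~m, this gives
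\begin{equation}
NL=\frac{1}{2}\ln\frac{c\sqrt{\Omega_R}}{H_0(\Omega-1)a_i}=26.2,
\end{equation}
so (\ref{flat}) allows at most eight bounces.
By (\ref{time}), the bounce that precedes the last one by $k$ cycles occurs at
\begin{equation}
\eta=-k\pi-\Delta_k,\qquad \Delta_k=2\sum_{l=1}^{k}\arctan\bigl(Ae^{-lL}\bigr),\qquad A=\frac{\Omega_M}{2\sqrt{\Omega_R(\Omega-1)}}=322.
\label{earlier}
\end{equation}
For $N=2,3,4$, we obtain $\Delta_1=0.0013$, $0.102$, $0.86$ and $\eta_i=-4.71$, $-7.96$, $-11.85$, respectively.

Pulses emitted before the big bounce have been suggested as a source of circles in the CMB \cite{GP}, although the reported detections are disputed \cite{against}.
Let $\eta_e$, $\eta_r$, and $\eta_0$ be the conformal times of emission, recombination, and observation.
In a flat space, the largest angular radius of a circle satisfies $\sin\theta=(\eta_r-\eta_e)/(\eta_0-\eta_r)$ \cite{circles}, which is the relation used in \cite{source}.
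The times in (\ref{earlier}) are not small, so the curvature must be kept.

On the unit three-sphere, a sphere of radius $d$ about a point is also a sphere of radius $\pi-d$ about its antipode.
The pulse at recombination is thus a sphere of radius $d\le\pi/2$ with $\sin d=|\sin(\eta_r-\eta_e)|$.
Consider the triangle formed by the center of this sphere, the observer, and a point on the circle.
The spherical law of sines gives $\sin\theta=\sin d\,\sin\vartheta/\sin(\eta_0-\eta_r)$, where $\vartheta$ is the angle at the center.
If $d<\eta_0-\eta_r<\pi/2$, then $\vartheta=\pi/2$ is attained for a suitable position of the source; for larger $d$, the value $\theta=\pi/2$ is attained.
The largest angular radius is therefore given by
\begin{equation}
\sin\theta_{\max}=\min\biggl(1,\frac{|\sin(\eta_r-\eta_e)|}{\sin(\eta_0-\eta_r)}\biggr).
\label{angle}
\end{equation}

If pulses can be emitted at arbitrary times, then (\ref{angle}) sets no limit, as concluded in \cite{source}.
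Pulses emitted at the bounces behave differently, because the multiples of $\pi$ in (\ref{earlier}) drop out.
With $\eta_r=0.003$ and $\eta_0=0.15$ \cite{source}, the last bounce gives $\theta_{\max}\approx1.2^\circ$.
If the earlier cycles contain only radiation, then (\ref{time}) and (\ref{bound}) show that light from every earlier bounce is refocused within a conformal time $7b/C_1$ of the last one, and it obeys the same limit.
With dust, the earlier bounces give $\theta_{\max}\approx1.7^\circ$ for $N=2$, $\theta_{\max}\approx46^\circ$ for $N=3$, and no limit for $N=4$, whereas the flat relation gives no limit in any of these cases.
These conclusions assume homogeneity, isotropy, and the phenomenological production law (\ref{model}), and they concern the sizes of the circles, not their amplitudes.
Under these assumptions, circles from earlier bounces would carry information on how many times the Universe has bounced.

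\begin{thebibliography}{99}
\bibitem{ECSK} T. W. B. Kibble, J. Math. Phys. {\bf 2}, 212 (1961); D. W. Sciama, Rev. Mod. Phys. {\bf 36}, 463 (1964); F. W. Hehl, P. von der Heyde, G. D. Kerlick, and J. M. Nester, Rev. Mod. Phys. {\bf 48}, 393 (1976).
\bibitem{avert} W. Kopczy\'{n}ski, Phys. Lett. A {\bf 39}, 219 (1972); A. Trautman, Nature (Phys. Sci.) {\bf 242}, 7 (1973); F. W. Hehl, P. von der Heyde, and G. D. Kerlick, Phys. Rev. D {\bf 10}, 1066 (1974); B. Kuchowicz, Gen. Relativ. Gravit. {\bf 9}, 511 (1978).
\bibitem{infl} N. J. Pop{\l}awski, Phys. Lett. B {\bf 694}, 181 (2010).
\bibitem{source} N. J. Pop{\l}awski, {\it Conformal time in a black-hole universe with torsion}, arXiv:1108.0211.
\bibitem{ApJ} N. Pop{\l}awski, Astrophys. J. {\bf 832}, 96 (2016), arXiv:1410.3881.
\bibitem{collapse} N. Pop{\l}awski, arXiv:2008.02136, Eqs. (29), (33), and (34); see also arXiv:2509.11468.
\bibitem{UP} G. Unger and N. Pop{\l}awski, Astrophys. J. {\bf 870}, 78 (2019), arXiv:1808.08327.
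\bibitem{DP} S. Desai and N. J. Pop{\l}awski, Phys. Lett. B {\bf 755}, 183 (2016), arXiv:1510.08834.
\bibitem{BD} R. C. Tolman, {\it Relativity, Thermodynamics and Cosmology} (Clarendon, 1934); J. D. Barrow and M. P. D\k{a}browski, Mon. Not. R. Astron. Soc. {\bf 275}, 850 (1995).
\bibitem{elliptic} R. Coquereaux, {\it The history of the universe is an elliptic curve}, arXiv:1411.2192.
\bibitem{GP} V. G. Gurzadyan and R. Penrose, arXiv:1011.3706.
\bibitem{against} I. K. Wehus and H. K. Eriksen, Astrophys. J. {\bf 733}, L29 (2011); A. Moss, D. Scott, and J. P. Zibin, arXiv:1012.1305.
\bibitem{circles} W. Nelson and E. Wilson-Ewing, arXiv:1104.3688; P. Tod, arXiv:1107.1421.
\end{thebibliography}

\end{document}
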